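# Exact Capacity Results for the Interference Channel with an Out-of-Band Relay

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the Gaussian interference channel (IC) assisted by a relay that works in a separate band (IC-OBR), in the two versions introduced by Sahin, Simeone and Erkip. Earlier exact results need special relations among the relay gains, or infinite gains. Our aim is to remove such restrictions.

When the four relay links are orthogonal (Type-I), we give a necessary and sufficient condition for separate coding over the two bands to be optimal. It holds for every IC and all link capacities. We also complete the capacity region under strong interference.

When the relay links form a multiple access channel followed by a broadcast channel (Type-II), we determine the capacity region under strong interference for all relay gains and bandwidths, provided that the interference is not very strong at both destinations. We prove that this proviso cannot be dropped. We then find the exact sum capacity in mixed-interference and low-interference regimes. At high signal-to-noise ratio, with a broadcast bottleneck of equal gains, separate coding is sum-rate optimal if the product of the two interference-to-noise ratios is below one, and suboptimal if it is above one.

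## I. Introduction

Two links that interfere in one band may both have access to a relay in another. The relay can carry fresh data (*signal relaying*), or it can tell a destination about the signal that disturbs it (*interference forwarding*). The design question is how the relay band should be spent, and whether the two bands can be coded independently (*separable operation*).

Sahin, Simeone and Erkip [1] posed this question and answered it in several cases. For Type-I, they proved that separable operation is optimal for every IC when the relay-to-destination links are the bottleneck, and they found conditions under which interference forwarding is optimal. For Type-II, they obtained the sum capacity under conditions on both bands. Their capacity region for strong interference holds in the limit of infinite relay-to-destination gains.

Later work turned to approximation. Tian and Yener [2] found the symmetric capacity of the fully symmetric Type-II channel to within 1.15 bits. They also showed that a relayed sum of messages can help both destinations at once. Approximate results for a relay that listens in the band of the IC appear in [3], [4].

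A second line of work concerns the IC alone. Its capacity region is known under strong interference [6], [7], and its sum capacity under mixed [8] and noisy interference [8]–[10]. The general case is open, and Gaussian Han–Kobayashi coding has recently been reported to be suboptimal [11]. It is therefore natural to ask how far the exact results for the IC extend to an arbitrary relay.

Our main result is the capacity region of the Type-II channel under strong interference, for all relay gains and bandwidths, unless the interference is very strong at both destinations (Proposition 7). In that remaining case the formula is still correct on a half-plane, but it fails in general (Proposition 8). We also obtain exact sum capacities under mixed and low interference (Propositions 9 and 10). For Type-I, we decide the separability question for all parameters, in terms of the IC alone (Proposition 2).

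Section II gives the models. Sections III and IV treat Type-I and Type-II, and Section V lists what remains open. The proofs are in the Appendix.

*Notation:* $C(x)=\frac12\log_2(1+x)$, $x^+=\max(x,0)$ and $\Box(x,y)=[0,x]\times[0,y]$. Sums of regions are Minkowski sums. For $i\in\{1,2\}$, $j$ denotes the other index.

## II. System Models

Source $S_i$ sends an independent uniform message $W_i$ of rate $R_i$ to destination $D_i$ in $n$ uses of the IC

$$Y_1=X_1+a_{21}X_2+Z_1,\qquad Y_2=a_{12}X_1+X_2+Z_2 .$$

The sources also reach the destinations through the out-of-band relay channel (OBRC), which has $\eta n$ uses. The relay may apply any map to what it receives, and there is no feedback. All noises are independent, white and standard Gaussian. All gains and powers are positive. The input $X_i$ has power $P_i$, and each power constraint is an average over the uses of the link concerned.

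The interference-to-noise ratios are $g_1=a_{21}^2P_2$ and $g_2=a_{12}^2P_1$. We define

$$K_i=C(P_i),\qquad T_i=C(P_i+g_i),\qquad \Lambda_i=C\Big(\frac{P_i}{1+g_i}\Big),\qquad s_i=a_{ji}(1+g_j),$$

$$\Sigma_i=\begin{cases}T_i,& a_{ji}\ge1,\\ K_j+\Lambda_i,& a_{ji}<1,\end{cases}\qquad\qquad \phi(g,\beta)=C(g)-C(g2^{-2\beta}).$$

The function $\phi$ vanishes at $\beta=0$ and increases in $\beta$ with slope less than one.

### A. IC-OBR Type-I

The OBRC consists of four orthogonal links, $Y_{iR}=b_iX_{iR}+Z_{iR}$ and $Y_{Ri}=c_iX_{Ri}+Z_{Ri}$. They have $\eta_{iR}n$ and $\eta_{Ri}n$ uses, and powers $P_{iR}$ and $P_{Ri}$. Their capacities per use of the IC are

$$A_i=\eta_{iR}C(b_i^2P_{iR}),\qquad B_i=\eta_{Ri}C(c_i^2P_{Ri}).$$

### B. IC-OBR Type-II

The OBRC consists of a multiple access channel (MAC) $Y_R=b_1X_{1R}+b_2X_{2R}+Z_R$ with $\eta_{MAC}n$ uses, and a broadcast channel (BC) $Y_{Ri}=c_iX_R+Z_{Ri}$ with $\eta_{BC}n$ uses. The powers are $P_{iR}$ and $P_R$. We label the users so that $c_1\ge c_2$. With $q_i=b_i^2P_{iR}$, let

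$$A_i=\eta_{MAC}C(q_i),\qquad A_0=\eta_{MAC}C(q_1+q_2),\qquad B_i=\eta_{BC}C(c_i^2P_R).$$

The MAC capacity region is $\mathcal M=\{(r_1,r_2)\ge0: r_i\le A_i,\ r_1+r_2\le A_0\}$. The boundary of the BC capacity region consists of the points $(p,\psi(p))$, where

$$p=\eta_{BC}C(c_1^2\xi P_R),\qquad \psi(p)=B_2-\eta_{BC}C(c_2^2\xi P_R),\qquad 0\le\xi\le1. \tag{1}$$

Here $\psi$ decreases, while $p+\psi(p)$ is nondecreasing and at most $B_1$. We put

$$p^*=\min(A_1,B_1),\qquad \Gamma=\min(A_0,B_1),\qquad \Gamma_0=\min\big(A_0,\ p^*+\psi(p^*)\big)\le\Gamma .$$

Decode-and-forward (DF) over the OBRC alone achieves the sum rate $\Gamma_0$. We say that there is *no excess rate* if $\Gamma_0=\Gamma$. This holds, for example, when $c_1=c_2$ or $A_1\ge B_1$.

By decoding both messages, or by lattice coding [16], [17], the relay can recover the sum of two messages over a finite field at any rate below

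$$A_\oplus=\max\Big\{\min\big(A_1,A_2,\tfrac12A_0\big),\ \tfrac12\eta_{MAC}\log_2\big(\tfrac12+\min(q_1,q_2)\big)\Big\}.$$

### C. Capacity Regions and Known Facts

The capacity region $\mathcal C$ is the closure of the rate pairs achievable with vanishing average error probability. The sum capacity is $C_{\rm sum}$. The bandwidth allocation is fixed unless we say otherwise. With variable allocation, one takes the closed union over all divisions of $\eta$.

Let $\mathcal C_{IC}$ be the capacity region of the IC alone, and let $\mathcal C_Z\supseteq\mathcal C_{IC}$ be that of the IC with $a_{21}$ set to zero. We use the following facts.

- **(F1)** Suppose the inputs are independent given some $Q$ and meet the power constraints on average. Then $\frac1n\big(I(X_1^n;Y_1^n|Q),\,I(X_2^n;Y_2^n|Q)\big)\in\mathcal C_{IC}$, by [12] and time sharing.
- **(F2)** If $a_{12}<1$, independent inputs satisfy $I(X_1^n;Y_1^n|X_2^n)+I(X_2^n;Y_2^n)\le n\Sigma_2$ [1, App. D]. For every $a_{12}$, the points of $\mathcal C_Z$ satisfy $R_i\le K_i$ and $R_1+R_2\le\Sigma_2$.
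- **(F3)** If $\max(a_{12},a_{21})\ge1$, the sum capacity of the IC is $\min(\Sigma_1,\Sigma_2,K_1+K_2)$ [6]–[8]. If $s_1+s_2\le1$, it is $\Lambda_1+\Lambda_2$ [8]–[10].

## III. Analysis of IC-OBR Type-I

### A. Outer Bound

**Proposition 1 (Outer bound for Type-I):** The capacity region is contained in each of

$$\mathcal C_{IC}+\Box(A_1,A_2),\qquad \mathcal C_{IC}+\Box(B_1,B_2),\qquad \mathcal C_Z+\Box(A_1,B_2).$$

*Proof:* Appendix A.

The last two inclusions follow from [1, Prop. 1]. The first is an edge-removal bound in the spirit of [13], and it is the one needed to complete the picture.

### B. Capacity Results for Fixed OBRC Bandwidth Allocation

Separable operation achieves $\mathcal C_{\rm sep}=\mathcal C_{IC}+\Box(\min(A_1,B_1),\min(A_2,B_2))$. If $(A_1-B_1)(A_2-B_2)<0$, we label the users so that $A_1<B_1$ and $A_2>B_2$. Signal relaying then leaves an unused path from $S_2$ to $D_1$, with the *excess rate* of [1],

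$$E=\min(B_1-A_1,\ A_2-B_2)>0 .$$

**Proposition 2 (Separability):** For every IC:

(*i*) If $(A_1-B_1)(A_2-B_2)\ge0$, then $\mathcal C=\mathcal C_{\rm sep}$.

(*ii*) Otherwise, $\mathcal C=\mathcal C_{\rm sep}$ if and only if $\mathcal C_{IC}=\mathcal C_Z$.

*Proof:* Appendix A.

**Proposition 3 (Excess rate regime):** Suppose that $A_1<B_1$ and $A_2>B_2$.

(*i*) If $a_{21}\ge1$, then $C_{\rm sum}=A_1+B_2+\min(T_1+E,\ \Sigma_2,\ K_1+K_2)$. If also $a_{12}\ge1$, the capacity region is

$$R_1\le K_1+A_1,\qquad R_2\le K_2+B_2,\qquad R_1+R_2\le A_1+B_2+\min(T_1+E,\ T_2).$$

(*ii*) If $P_1,P_2\to\infty$ with $g_1$, $g_2$ and the OBRC fixed, then

$$C_{\rm sum}=\Lambda_1+\Lambda_2+A_1+B_2+\phi(g_1,E)+o(1).$$

*Proof:* Appendices A and F.

**Remark 1:** Proposition 3 of [1] is the case $A_i\ge B_i$, $i=1,2$, of Proposition 2. Propositions 4 and 5 of [1] require a sufficiently large $E$ or, when $a_{12}\ge1$, that $E=B_1-A_1$. Under strong interference, Propositions 2 and 3 now cover all link capacities. Part (*ii*) resembles the asymptotic result of Zhou and Yu [5] for a relay link between the receivers.

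### C. Capacity Results for Variable OBRC Bandwidth Allocation

**Proposition 4:** Let $\alpha_i=C(b_i^2P_{iR})$ and $\gamma_i=C(c_i^2P_{Ri})$. If $\alpha_1\ge\alpha_2$ and $\gamma_1\ge\gamma_2$, then for every IC the sum capacity with variable allocation exceeds that of the IC by exactly $\eta\alpha_1\gamma_1/(\alpha_1+\gamma_1)$.

*Proof:* Appendix A.

In [1, Prop. 6] this conclusion needs a symmetric strong IC, $\alpha_1=\gamma_1$ and $\gamma_1\ge2\gamma_2$.

## IV. Analysis of IC-OBR Type-II

### A. Outer Bound

**Proposition 5 (Outer bound for Type-II):** For all channel gains, $\mathcal C\subseteq\mathcal R$. Here $\mathcal R$ is the set of nonnegative pairs that satisfy, for some $0\le p\le p^*$,

$$R_1\le K_1+\min(A_1,B_1), \tag{2a}$$

$$R_2\le K_2+\min(A_2,\psi(p)), \tag{2b}$$

$$R_1+R_2\le\Sigma_1+\min(A_0,B_1), \tag{2c}$$

$$R_1+R_2\le\Sigma_2+\min(A_0,\ p+\psi(p)). \tag{2d}$$

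*Proof:* Appendix B.

The proof applies Bergmans' argument [15] with the auxiliary variable $(W_2,Y_2^n)$. This variable was used in [1, Prop. 7] for $a_{12}\le1$.

### B. Achievable Rate Region

Source 1 sends a fresh message of rate $p$ through the relay. Each source also gives the relay a random bin index, of rate $f_i$, of the message that it sends on the IC. The relay broadcasts a single codeword for the *pair* of indices. Each destination decodes this codeword jointly with its IC output, as in Tuncel's scheme [14].

**Proposition 6 (Achievable region for Type-II):** Let $0\le p\le B_1$ and $f_1,f_2\ge0$, with $(p+f_1,f_2)\in\mathcal M$. Put $\rho_1=B_1-p$ and $\rho_2=\psi(p)$, so that $\rho_2\le\rho_1$. The pair $(p+R_1',R_2)$ lies in $\mathcal C$ if $R_1',R_2\ge0$ and

$$R_1'\le K_1+\min(f_1,\rho_1),\qquad R_2\le C(g_1)+\min(f_2,\rho_1),\qquad R_1'+R_2\le T_1+\min(f_1+f_2,\rho_1), \tag{3}$$

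$$R_2\le K_2+\min(f_2,\rho_2),\qquad R_1'+R_2\le T_2+\min(f_1+f_2,\rho_2). \tag{4}$$

There are two variants.

(*a*) If $f_1=0$, then (4) may be replaced by $R_2\le\Lambda_2+\min(f_2,\rho_2)$.

(*b*) If $B_1\le A_\oplus$, then the condition involving $\mathcal M$ may be dropped, and each minimum in (3)–(4) replaced by its second argument.

*Proof:* Appendix C.

**Remark 2:** One relay codeword gives $\rho_1$ bits to $D_1$ and $\rho_2$ bits to $D_2$ simultaneously. In [1], signal relaying and interference forwarding use separate messages, which compete for the BC.

### C. Review of Capacity Results

The table summarizes the exact results. As before, $c_1\ge c_2$.

| Interference | OBRC | Result | Proposition |
|---|---|---|---|
| Strong, not very strong at both destinations | arbitrary | $\mathcal C=\mathcal R$ | 7 |
| Very strong at both destinations | $B_1\le A_\oplus$ | $\mathcal C=\mathcal R$ | 7 |
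| Very strong at both destinations | large finite gains | $\mathcal C\ne\mathcal R$ | 8 |
| $a_{12}<1\le a_{21}$ | arbitrary | sum capacity | 9 |
| $a_{21}<1\le a_{12}$ | no excess rate | sum capacity | 9 |
| Low | no excess rate | sum capacity | 10 |

### D. Capacity Results for Fixed OBRC Bandwidth Allocation

#### 1) Strong interference

Let $\delta=\min(T_1,T_2)-K_1-K_2$. Then $\delta>0$ exactly when $a_{21}^2>1+P_1$ and $a_{12}^2>1+P_2$. This is what we mean by very strong interference at both destinations.

**Proposition 7 (Strong interference):** Let $a_{12},a_{21}\ge1$.

(*i*) If $\delta\le0$, then $\mathcal C=\mathcal R$ for all OBRC gains, powers and bandwidths. The region is achieved by DF.

(*ii*) For every $\delta$, the regions $\mathcal C$ and $\mathcal R$ coincide on the half-plane $R_1+R_2\le K_1+K_2+A_0$.

(*iii*) For every $\delta$, $\mathcal C=\mathcal R$ if $B_1\le A_\oplus$.

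*Proof:* Appendix D.

When $B_2\ge A_0$, the region $\mathcal R$ is the one that [1, Prop. 11] obtains by compress-and-forward as $c_1,c_2\to\infty$. For $\delta\le0$, this limit is therefore reached at finite gains. The next result shows that the hypothesis $\delta\le0$ is necessary.

**Proposition 8 (Very strong interference):** Suppose that $0<\delta\le A_1+A_2-A_0$. The pair

$$(K_1+A_1,\ \ K_2+A_0-A_1+\delta) \tag{5}$$

lies in $\mathcal R$ whenever $B_2\ge A_0$, but it does not lie in $\mathcal C$ for any finite $c_1,c_2$. Consequently, a strong IC satisfies $\mathcal C=\mathcal R$ for every OBRC if and only if $\delta\le0$.

*Proof:* Appendix E.

**Remark 3:** An ultimate rate that no finite relay link attains also appears in the solution of Cover's problem by Wu, Barnes and Özgür [18]. Our proof uses estimation identities [19] instead of isoperimetry. It also uses the near-Gaussian output of a capacity-achieving code, as Polyanskiy and Wu [20] do for the corner points of the IC.

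#### 2) Mixed interference

**Proposition 9 (Mixed interference):**

(*i*) Let $a_{12}<1$. If $a_{21}\ge1$, or if $T_1+\Gamma\ge\Sigma_2+\Gamma_0$, then

$$C_{\rm sum}=\min(T_1+\Gamma,\ \Sigma_2+\Gamma_0).$$

(*ii*) Let $a_{21}<1\le a_{12}$. If $\Gamma_0=\Gamma$ or $\Sigma_2\le\Sigma_1$, then $C_{\rm sum}=\min(\Sigma_1,\Sigma_2)+\Gamma_0$, and separable operation achieves it.

*Proof:* Appendix D.

**Remark 4:** Propositions 8 and 9 of [1] assume $T_1\ge\Sigma_2$ and further conditions on the OBRC. Proposition 10 of [1] assumes $b_2,c_1\to\infty$. All three are contained in part (*i*).

#### 3) Weak interference

When both cross links are weak, a relayed sum can cancel interference at both destinations, while a fresh bit serves only one. The outcome of this competition is described by

$$\Phi(x,y)=\max_{0\le\beta\le\Gamma}\big[\phi(x,\beta)+\phi(y,\beta)-\beta\big].$$

The derivative of the bracket has the sign of $xy2^{-4\beta}-1$. The maximizer is thus $\beta=\min\big(\Gamma,(\frac14\log_2xy)^+\big)$. For $\Gamma>0$, we have $\Phi(x,y)=0$ exactly when $xy\le1$.

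**Proposition 10 (Weak interference):** Let $s=s_1+s_2<1$ and $\tilde g_i=(g_i+s_i)/(1-s)$. For every OBRC,

$$C_{\rm sum}\le\Lambda_1+\Lambda_2+\Gamma+\Phi(\tilde g_1,\tilde g_2). \tag{6}$$

(*i*) Suppose that there is no excess rate and that

$$s_1+s_2+\sqrt{(g_1+s_1)(g_2+s_2)}\le1 . \tag{7}$$

Then $C_{\rm sum}=\Lambda_1+\Lambda_2+\Gamma$. It is achieved by signal relaying and by treating interference as noise.

(*ii*) Suppose that $c_1=c_2$ and $0<B_1\le A_\oplus$. If $P_1,P_2\to\infty$ with $g_1$, $g_2$ and the OBRC fixed, then

$$C_{\rm sum}=\Lambda_1+\Lambda_2+B_1+\Phi(g_1,g_2)+o(1).$$

For all large $P_1,P_2$, separable operation is sum-rate optimal if $g_1g_2<1$ and strictly suboptimal if $g_1g_2>1$.

*Proof:* Appendix F.

**Remark 5:** For a symmetric IC, (7) reads $a^2P+3a(1+a^2P)\le1$. At $P=10$ it holds for $a\le0.175$. Part (*ii*) shows that (7) is asymptotically sharp, so that it cannot be replaced by the noisy-interference condition $s\le1$. The converse uses the genie of [8]–[10]. The new step handles the dependence between the messages that the relay signal creates.

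### E. Capacity Results for Variable OBRC Bandwidth Allocation

Proposition 7(*i*) holds for every allocation. So do Proposition 9(*i*) with $a_{21}\ge1$ and Proposition 10(*i*) with $c_1=c_2$. In these cases the capacity with variable allocation is obtained by optimizing the stated formula over $\eta_{MAC}+\eta_{BC}=\eta$.

## V. Concluding Remarks

The strong-interference capacity region of the IC extends to an arbitrary out-of-band relay of Type-I. It extends to an arbitrary relay of Type-II unless the interference is very strong at both destinations. Under weak interference, a broadcasting relay introduces a new threshold, which at high signal-to-noise ratio is $g_1g_2=1$.

Three cases are not settled here.

- For $\delta>0$ and $B_1>A_\oplus$, we do not determine $\mathcal C$ beyond the half-plane of Proposition 7(*ii*). Proposition 8 shows that $\mathcal R$ is not the general answer.
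- We have no general formula at finite signal-to-noise ratio when excess rate is available toward a destination that sees weak interference.
- We do not determine the exact finite-power boundary of the separable regime in Proposition 10.

## Appendix

In the converse proofs, signals denote whole blocks and Fano's terms $o(n)$ are omitted.

### A. Proof of Propositions 1, 2, 3(*i*) and 4

*Proposition 1.* Let $Q=(Y_{1R},Y_{2R})$. The links are orthogonal, so $W_1$ and $W_2$ are independent given $Q$, and $I(W_i;Q)=I(W_i;Q|W_j)\le nA_i$. The outputs $Y_{Ri}$ are noisy functions of $Q$. Hence

$$nR_i\le nA_i+I(X_i;Y_i|Q),\qquad nR_i\le nB_i+I(X_i;Y_i),\qquad nR_1\le nA_1+I(X_1;Y_1|X_2). \tag{8}$$

By (F1), the first two bounds give the first two inclusions. The third bound, together with the second for $i=2$, gives the last inclusion by (F1) applied to the IC with $a_{21}=0$.

*Proposition 2.* In case (*i*), either $A_i\le B_i$ for both users or $A_i\ge B_i$ for both. One of the first two inclusions then matches $\mathcal C_{\rm sep}$.

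In case (*ii*), the last inclusion gives $\mathcal C=\mathcal C_{\rm sep}$ if $\mathcal C_Z=\mathcal C_{IC}$. For the other direction, let $\theta=\min(1,E/K_2)$. During a fraction $\theta$ of the IC uses, the excess path can deliver user 2's entire IC message to $D_1$, which subtracts its codeword. Thus

$$\mathcal C\supseteq(1-\theta)\,\mathcal C_{IC}+\theta\,\mathcal C_Z+\Box(A_1,B_2).$$

If $\mathcal C_Z\ne\mathcal C_{IC}$, convexity gives a weighted sum rate that is strictly larger on $\mathcal C_Z$ than on $\mathcal C_{IC}$. It is then strictly larger on $\mathcal C$ than on $\mathcal C_{\rm sep}$.

*Proposition 3(i).* For $a_{21}\ge1$, the first two inclusions and (F3) give

$$R_1+R_2\le T_1+\min(A_1+A_2,\ B_1+B_2)=T_1+E+A_1+B_2 .$$

The other bounds follow from the last inclusion and (F2).

For achievability we use the strategy of [1]. Relay fresh data at rates $(A_1,B_2)$. On the IC, use Gaussian codebooks of rates $(R_1',R_2')$, and send $D_1$ a random bin index, of rate $E$, of user 2's IC message. Joint decoding at $D_1$ recovers its own message if $R_1'<K_1$ and $R_1'+R_2'<T_1+E$. Destination $D_2$ succeeds by joint decoding if $R_2'<K_2$ and $R_1'+R_2'<T_2$, or by treating interference as noise if $R_2'<\Lambda_2$. These conditions match the converse.

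*Proposition 4.* By Proposition 1, the gain in sum capacity is at most $\min(A_1+A_2,B_1+B_2)$. If the source-to-relay links receive total bandwidth $x$, this is at most

$$\min\big(x\alpha_1,\ (\eta-x)\gamma_1\big)\le\frac{\eta\alpha_1\gamma_1}{\alpha_1+\gamma_1}.$$

Signal relaying for user 1 attains this value. $\blacksquare$

### B. Proof of Proposition 5

Write $G_i=Y_{Ri}$. Each destination's error probability depends only on its own outputs, so we may take $G_2$ to be a physically degraded version of $G_1$. Data processing gives

$$I(W_i;G_1|W_j)\le n\min(A_i,B_1),\qquad I(W_1,W_2;G_1)\le n\Gamma .$$

Giving $W_j$ and $G_1$ to $D_i$ yields

$$nR_i\le nK_i+I(W_i;G_1|W_j). \tag{9}$$

This proves (2a) and the first part of (2b).

Let $U=(W_2,Y_2)$ and define $p$ by $np=I(W_1;G_1|U)$. Given both messages, $Y_2$ is independent of $G_1$. Hence $np\le I(W_1;G_1|W_2)$, and so $p\le p^*$. Also $h(G_1|U)\ge h(Z_{R1})+np$. With $\xi$ as in (1), the conditional entropy power inequality (EPI) gives

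$$h(G_2|U)\ge\tfrac12\eta_{BC}n\log_2\big(2\pi e(1+c_2^2\xi P_R)\big).$$

Therefore $I(U;G_2)\le n\psi(p)$. Now

$$nR_2\le I(W_2;Y_2,G_2)\le I(X_2;Y_2)+I(U;G_2), \tag{10}$$

which completes (2b).

For $R_1$, start from $nR_1\le I(W_1;Y_1,G_1|W_2)$.

If $a_{12}\ge1$, then given $W_2$ the output $Y_1$ is a stochastically degraded version of $Y_2$. Thus $nR_1\le I(X_1;Y_2|X_2)+np$.

If $a_{12}<1$, the degradation goes the other way, so $h(G_1|W_2,Y_1)\le h(G_1|U)$. Both $h(G_1|W_1,W_2,Y_1)$ and $h(G_1|W_1,U)$ equal $h(G_1|W_1,W_2)$. Thus $nR_1\le I(X_1;Y_1|X_2)+np$.

Add (10), using $I(X_1,X_2;Y_2)\le nT_2$ in the first case and (F2) in the second:

$$n(R_1+R_2)\le n\Sigma_2+I(W_1;G_1|U)+I(U;G_2).$$

The last two terms sum to at most $n(p+\psi(p))$. Replacing $G_2$ by $G_1$ shows that they also sum to at most $I(W_1,W_2;G_1)$. This proves (2d).

When both destinations are given $G_1$, the argument is symmetric in the users. Hence

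$$n(R_1+R_2)\le n\min(\Sigma_1,\Sigma_2)+I(W_1,W_2;G_1), \tag{11}$$

which proves (2c). Finally, pass to a subsequence along which $p$ converges. $\blacksquare$

### C. Proof of Proposition 6

By continuity, it suffices to treat rates that satisfy the constraints strictly.

*Encoding.* Split $W_1=(W_{1R},W_1')$, with rates $p$ and $R_1'$. Assign independent uniform bin indices $L_1(w_1')$ and $L_2(w_2)$, of rates $f_1$ and $f_2$. Draw independent Gaussian codebooks $X_1(w_1')$ and $X_2(w_2)$ for the IC.

Over the MAC, the relay decodes $(W_{1R},L_1)$ and $L_2$. It transmits $X_{R0}(L_1,L_2)+X_{R1}(W_{1R})$, using independent Gaussian codebooks of powers $(1-\xi)P_R$ and $\xi P_R$, with $\xi$ as in (1). The mutual information between $X_{R0}$ and $Y_{Ri}$ is $\rho_i$ per use of the IC.

*Decoding.* Destination $D_i$ looks for a pair $(w_1',w_2)$ that passes two joint-typicality tests. The first is on $(X_1(w_1'),X_2(w_2),Y_i)$. The second is on $(X_{R0}(L_1(w_1'),L_2(w_2)),Y_{Ri})$. The true pair passes both with probability tending to one.

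Consider a pair that is wrong exactly in the coordinates $\mathcal S\subseteq\{1,2\}$. Its bin indices both agree with the true ones with probability $2^{-n\sum_{k\in\mathcal S}f_k}$. Otherwise, its relay codeword is independent of $Y_{Ri}$. It therefore passes the second test with probability at most

$$2^{-n\sum_{k\in\mathcal S}f_k}+2^{-n(\rho_i-\epsilon)} . \tag{12}$$

The two tests involve independent randomness. At $D_1$, the first test has exponents $K_1$, $C(g_1)$ and $T_1$ for $\mathcal S=\{1\},\{2\},\{1,2\}$. The union bound gives (3). Having found the pair, $D_1$ subtracts $X_{R0}$ and decodes $W_{1R}$ at rate $p$.

At $D_2$, only the pairs with $2\in\mathcal S$ cause an error. Their exponents in the first test are $K_2$ and $T_2$, which gives (4).

*Variants.* In (*a*), the relay codeword $X_{R0}$ depends only on $W_2$. So $D_2$ can search over $w_2$ alone, with exponent $\Lambda_2$ in the first test.

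In (*b*), take both bin indices to be vectors over a finite field, of rate $\rho_1$. The sources send $(W_{1R},L_1)$ and $(0,L_2)$, each of rate $B_1$. The relay recovers their sum $(W_{1R},L_1+L_2)$ and indexes $X_{R0}$ by $L_1+L_2$. Every wrong pair gives the true sum with probability $2^{-n\rho_1}$. This replaces the first term of (12), and $\rho_1\ge\rho_i$. $\blacksquare$

### D. Proof of Propositions 7 and 9

*Proposition 7.* Here $\Sigma_i=T_i$. Fix $(R_1,R_2)\in\mathcal R$, and take the smallest $p\ge0$ such that $R_1+R_2\le T_2+p+\psi(p)$. Since $\psi$ decreases, all of (2) holds with this $p$. If $p>0$, then by continuity

$$p+\psi(p)=R_1+R_2-T_2\le A_0 . \tag{13}$$

Since $R_2\le K_2+\psi(p)\le T_2+\psi(p)$, this also gives $p\le R_1$.

Put $R_1'=R_1-p$, $r_1=p+f_1$ and $r_2=f_2$. The middle condition in (3) follows from the first in (4), because $C(g_1)\ge K_2$ and $\rho_1\ge\rho_2$. The remaining conditions become

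$$R_1\le K_1+\min(r_1,B_1),\qquad R_1+R_2\le T_1+\min(r_1+r_2,\ B_1),$$

$$R_2\le K_2+\min(r_2,\psi(p)),\qquad R_1+R_2\le T_2+\min(r_1+r_2,\ p+\psi(p)).$$

Those given by the second arguments of the minima hold by (2). With variant (*b*), this proves part (*iii*).

For part (*ii*), we need $(r_1,r_2)\in\mathcal M$ such that

$$r_1\ge\ell_1:=\max(p,R_1-K_1),\qquad r_2\ge\ell_2:=(R_2-K_2)^+,\qquad r_1+r_2\ge R_1+R_2-\min(T_1,T_2).$$

Every point of $\mathcal M$ is dominated by a point of $\mathcal M$ with $r_1+r_2=A_0$. Such a point meets the last requirement, by (2c) and (2d). It thus suffices to show that $(\ell_1,\ell_2)\in\mathcal M$.

We have $\ell_i\le A_i$ by (2a), (2b) and $p\le p^*$. If either $\ell_i$ is zero, we are done. Otherwise there are two cases.

- If $\ell_1=p>0$, then $\ell_1+\ell_2\le p+\psi(p)\le A_0$ by (2b) and (13).
- If $\ell_1=R_1-K_1$, then $\ell_1+\ell_2=R_1+R_2-K_1-K_2$, which is at most $A_0$ on the stated half-plane.

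This proves part (*ii*). If $\delta\le0$, then (2c) and (2d) place all of $\mathcal R$ in that half-plane, and part (*i*) follows.

*Proposition 9.* Since $p+\psi(p)$ is nondecreasing, Proposition 5 gives

$$C_{\rm sum}\le\min(\Sigma_1+\Gamma,\ \Sigma_2+\Gamma_0).$$

For part (*i*), use variant (*a*) with $p=p^*$, $f_1=0$, $f_2=A_0-A_1$ and $R_1'=K_1$. In both cases $p^*=A_1$ and $p^*=B_1$, we have

$$p+\min(f_2,\rho_1)=\Gamma,\qquad p+\min(f_2,\rho_2)=\Gamma_0 .$$

The middle condition in (3) follows from the last, because $T_1-K_1\le C(g_1)$. The sum rate $\min(T_1+\Gamma,\ K_1+\Lambda_2+\Gamma_0)$ is therefore achievable. It meets the upper bound under either hypothesis.

In part (*ii*), the upper bound equals $\min(\Sigma_1,\Sigma_2)+\Gamma_0$. Separable operation achieves this by (F3). $\blacksquare$

### E. Proof of Proposition 8

In this appendix, logarithms are natural and all information quantities are divided by the dimension $N$. For random vectors in $\mathbb R^N$, write $\langle A,B\rangle=\frac1N\mathbb E[A^{\mathsf T}B]$ and $\|A\|^2=\langle A,A\rangle$.

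Let $O_\gamma=\sqrt\gamma A+Z'$, where $Z'$ is standard Gaussian and independent of $(A,F,F')$. The I-MMSE identity [19] states that

$$2I(A;O_G|F)=\int_0^G\|A-\mathbb E[A|O_\gamma,F]\|^2\,d\gamma .$$

Subtracting the same identity conditioned on $(F,F')$ gives

$$\int_0^G\big\|\mathbb E[A|O_\gamma,F,F']-\mathbb E[A|O_\gamma,F]\big\|^2d\gamma=2I(F';O_G|F)\le2I(F';A|F). \tag{14}$$

**Lemma 1:** For each $N$ in a sequence, let $X_1,X_2$ be independent and finitely supported, with $\|X_i\|^2\le q_i$. Let $Y=X_1+X_2+Z$, and let $M$ be generated from $Y$ alone. Suppose that $I(Y;M)\le\kappa$ for a constant $\kappa$, and that

$$I(X_1;M|X_2)\to C(q_1),\qquad I(X_1,X_2;M)\to C(q_1+q_2).$$

Then $\limsup I(X_2;M|X_1)\le C(q_1+q_2)-C(q_1)$.

*Proof:* Let $\Xi=X_1+Z$ and $v=1+q_1$. The two limits imply

$$h(\Xi)\to\tfrac12\ln(2\pi ev),\qquad I(X_2;Y|M)\le I(X_1,X_2;Y|M)\to0 . \tag{15}$$

Fix $G>1$. Using fresh standard Gaussian noises, define

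$$V=\sqrt\gamma\,Y+Z'\quad(0\le\gamma\le G),\qquad U_t=\sqrt t\,X_2+Z''\quad(0\le t\le1).$$

*Step 1.* Given $X_2$, observing $V$ amounts to observing $\sqrt\gamma\,\Xi+Z'$. The linear estimate of $\Xi$ with coefficient $v\sqrt\gamma/(1+v\gamma)$ has mean square error at most $v/(1+v\gamma)$. Let $\zeta$ be the conditional mean of $\Xi$ minus this linear estimate. Then

$$\mathbb E[Y|X_2,V]=\frac{X_2+v\sqrt\gamma\,V}{1+v\gamma}+\zeta,\qquad \int_0^G\|\zeta\|^2d\gamma\le2C(vG)-2I(\Xi;\sqrt G\,\Xi+Z').$$

The right side of the last inequality tends to zero, by (15) and the EPI.

Put $D=X_2-\mathbb E[X_2|U_t,V]$. This is a function of $(X_2,U_t,V)$ and is orthogonal to every function of $(U_t,V)$. Hence

$$\langle Y,D\rangle=\frac{\|D\|^2}{1+v\gamma}+\langle\zeta,D\rangle . \tag{16}$$

*Step 2.* Define

$$e_0=\mathbb E[Y|U_t,V],\qquad e_1=\mathbb E[Y|U_t,V,M],\qquad e_2=\mathbb E[Y|U_t,V,M,X_2],$$

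$$r=\mathbb E[D|U_t,V,M,Y]=\mathbb E[X_2|U_t,Y]-\mathbb E[X_2|U_t,V].$$

Then $\langle Y,D\rangle=\langle e_2-e_0,D\rangle=\langle e_2-e_1,D\rangle+\langle e_1-e_0,r\rangle$. Comparing with (16) and using $\|D\|^2\le q_2$, we obtain

$$\frac{\|D\|^2}{1+v\gamma}\le\sqrt{q_2}\,\big(\|\zeta\|+\|e_2-e_1\|\big)+\|e_1-e_0\|\,\|r\| . \tag{17}$$

*Step 3.* Three applications of (14) give

$$\int_0^G\|e_2-e_1\|^2d\gamma\le2I(X_2;Y|U_t,M)\le2I(X_2;Y|M)\to0,$$

$$\int_0^G\|e_1-e_0\|^2d\gamma\le2I(M;Y|U_t)\le2\kappa,$$

$$\int_0^1\|r\|^2dt\le2I(X_2;Y|V)\le\frac1\gamma .$$

The last bound uses $h(Y|V)\le\frac12\ln(2\pi e/\gamma)$ and $h(Y|V,X_1,X_2)=\frac12\ln(2\pi e/(1+\gamma))$. Moreover, $V$ is a noisy version of $Y$, so $\int_0^1\|D\|^2dt\ge2I(X_2;U_1|Y)$.

Integrate (17) over $0\le t\le1$ and $1\le\gamma\le G$, and apply the Cauchy–Schwarz inequality. This gives

$$\frac{2\ln G}{1+v}\,I(X_2;U_1|Y)\le\sqrt{2\kappa\ln G}+o(1).$$

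Since $G$ is arbitrary, $I(X_2;U_1|Y)\to0$. Finally,

$$I(X_2;M|X_1)\le I(X_2;U_1)\le I(X_2;Y)+I(X_2;U_1|Y)=h(Y)-h(\Xi)+o(1),$$

and (15) completes the proof. $\blacksquare$

Suppose now that (5) lies in $\mathcal C$. Apply Lemma 1 with $X_i=b_iX_{iR}$, $Y=Y_R$ and $M=Y_{R1}$. The BC bounds $I(Y;M)$ by a constant. Inequality (9) for $i=1$ and inequality (11) force the two limits in the lemma. The lemma and (9) for $i=2$ then give $R_2\le K_2+A_0-A_1$, which contradicts $\delta>0$.

If $B_2\ge A_0$, then (5) satisfies (2) with $p=0$. For any $\delta>0$, the condition $\delta\le A_1+A_2-A_0$ holds for large $b_1=b_2$. Together with Proposition 7(*i*), this proves the last assertion. $\blacksquare$

### F. Proof of Propositions 10 and 3(*ii*)

Assume $s<1$. Following [8]–[10], let $V_i=X_i+Z_i'$. Here $Z_i'$ is white and jointly Gaussian with $Z_i$, with variance $\nu_i=(1+g_i)^2/s_j$ and $\mathbb E[Z_iZ_i']=1+g_i$. Then

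$$\operatorname{Var}(Z_i|Z_i')=1-s_j,\qquad a_{ji}^2\nu_j=s_i .$$

Call $F$ *admissible* if $(W_1,W_2,F)$ is independent of all the $Z_i$ and $Z_i'$. For such $F$, define the entropy deficit

$$d_i(F)=\tfrac12\log_2\big(2\pi e(P_i+\nu_i)\big)-\tfrac1n h(V_i|F)\ \ge0 .$$

We write $d_i$ when $F$ is constant.

**Lemma 2:** For every admissible $F$,

$$\tfrac1nI(W_i;Y_i|F)\le\Lambda_i-d_i(F)+\phi\big(\tilde g_i,\ d_j(W_i,F)\big). \tag{18}$$

*Proof:* Take $i=1$. Giving $V_1$ to the destination,

$$I(W_1;Y_1|F)\le h(V_1|F)-h(Z_1')+h(Y_1|V_1,F)-h(a_{21}X_2+\tilde Z|W_1,F), \tag{19}$$

where $\tilde Z=Z_1-\mathbb E[Z_1|Z_1']$ has variance $1-s_2$.

The inputs are independent *without* conditioning on $F$. Dropping $F$ and using linear estimation therefore bounds $h(Y_1|V_1,F)$ by its value for full-power white Gaussian inputs.

Given $(W_1,F)$, the vector $a_{21}X_2+\tilde Z$ has the law of $a_{21}V_2$ plus independent white Gaussian noise of variance $1-s$. By the conditional EPI, its conditional entropy is at least

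$$\tfrac n2\log_2\Big(2\pi e\big[(g_1+s_1)2^{-2d_2(W_1,F)}+1-s\big]\Big).$$

It follows that the right side of (19) exceeds its value for full-power white Gaussian inputs and constant $F$ by at most $n[-d_1(F)+\phi(\tilde g_1,d_2(W_1,F))]$.

That Gaussian value is $I(X_1;V_1,Y_1)$. For those inputs, $V_1-Y_1$ is independent of $(X_1,Y_1)$, by the choice of $\mathbb E[Z_1Z_1']$. The value is therefore $I(X_1;Y_1)=n\Lambda_1$. $\blacksquare$

*Proof of (6).* Give $F=Y_{R1}$ to both destinations, and define $\beta$ by $n\beta=I(W_1;W_2|F)$. The messages are independent, so

$$0\le I(W_1;F)+I(W_2;F)=I(W_1,W_2;F)-n\beta\le n(\Gamma-\beta).$$

Also $d_j(W_i,F)-d_j(F)=\frac1nI(V_j;W_i|F)\le\beta$. Since $\phi$ has slope less than one,

$$\phi\big(\tilde g_i,d_j(W_i,F)\big)\le\phi(\tilde g_i,\beta)+d_j(F).$$

Now add the bounds $nR_i\le I(W_i;F)+I(W_i;Y_i|F)$ and apply (18). The deficits cancel, leaving

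$$R_1+R_2\le\Lambda_1+\Lambda_2+\Gamma-\beta+\phi(\tilde g_1,\beta)+\phi(\tilde g_2,\beta).$$

This proves (6).

Condition (7) is equivalent to $\tilde g_1\tilde g_2\le1$, which makes $\Phi(\tilde g_1,\tilde g_2)$ vanish. Separable operation achieves $\Lambda_1+\Lambda_2+\Gamma_0$, so Proposition 10(*i*) follows.

*Converse for Proposition 3(ii).* We prove two bounds.

First, let $n\beta=I(W_2;Y_{R1}|W_1)$, so that $I(W_1;Y_{R1})\le n\min(A_1,B_1-\beta)$. Apply (18) with $F=Y_{R1}$ for user 1. For user 2, use $nR_2\le nB_2+I(W_2;Y_2)$ and (18) with constant $F$. We have $d_2(W_1,Y_{R1})\le d_2+\beta$ and $d_1(W_2)=d_1\le d_1(Y_{R1})$. Hence

$$R_1+R_2\le\Lambda_1+\Lambda_2+B_2+\min(A_1,B_1-\beta)+\phi(\tilde g_1,\beta).$$

The right side is largest at $\beta=B_1-A_1$.

Second, take $Q$ from Appendix A and put $w=d_2(Q)$. Conditional independence gives $d_j(W_i,Q)=d_j(Q)$. Apply (18) to the first bound in (8) for user 1, and to each of the first two bounds in (8) for user 2. Since $d_1\le d_1(Q)$, we obtain

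$$R_1+R_2\le\Lambda_1+\Lambda_2+A_1+\min(B_2,A_2-w)+\phi(\tilde g_1,w).$$

The right side is largest at $w=A_2-B_2$.

Together, the two bounds give $C_{\rm sum}\le\Lambda_1+\Lambda_2+A_1+B_2+\phi(\tilde g_1,E)$.

*The high-power limits.* When $P_1,P_2\to\infty$ with $g_1,g_2$ fixed, we have $s\to0$ and $\tilde g_i\to g_i$. This gives the upper bounds in both propositions.

For achievability, fix $\beta_1,\beta_2\ge0$. Source $i$ superposes a Gaussian common layer of rate $\beta_i$ on a Gaussian private layer of power

$$P_i'=(1+P_i+g_i)2^{-2\beta_i}-1-g_i\ \le\ P_i2^{-2\beta_i}.$$

This power is positive for large $P_i$. Destination $D_i$ decodes its own common layer while treating everything else as noise. If it then learns the other common message, it subtracts both common layers. Its rate on the IC is at least

$$\beta_i+C\Big(\frac{P_i'}{1+g_i2^{-2\beta_j}}\Big)=\Lambda_i+\phi(g_i,\beta_j)+o(1).$$

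For Proposition 3(*ii*), take $\beta_1=0$ and $\beta_2=E$, and send user 2's common message along the excess path.

For Proposition 10(*ii*), take $\beta_1=\beta_2=\beta\le B_1=\Gamma$. As in variant (*b*), the relay recovers the sum of the two common messages together with fresh data of rate $B_1-\beta$. It broadcasts both. Each destination subtracts its own common message from the sum to learn the other. Maximizing over $\beta$ gives the stated limit.

If $g_1g_2<1$, then (7) holds for large powers, and part (*i*) applies. If $g_1g_2>1$, then $\Phi(g_1,g_2)>0$, whereas separable operation achieves at most $\Lambda_1+\Lambda_2+B_1$ for large powers, by (F3). $\blacksquare$
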